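\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\wt}{\widetilde}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Complete reducibility of regular intertwining operators\\
for the one-dimensional Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a nonsingular differential operator of any order that intertwines
two Hermitian Dirac Hamiltonians $h$ and $\wt h$ on the line, with any number of
components, and let $L^\dagger L=p(h)q(h)$ with real monic polynomials $p$ and $q$.
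We prove that $L$ splits into two nonsingular transformations corresponding to
$p$ and $q$ if and only if $p\ge0$ on the spectrum of $h$ and $q\ge0$ on the
spectrum of $\wt h$. It follows that $L$ is always a chain of nonsingular first
order Darboux transformations with Hermitian intermediate potentials. For the
real two-component equation this covers every real differential intertwiner.
Nothing is assumed about the potentials at infinity or about the position and
multiplicity of the factorization energies. The same criterion is proved for
semibounded matrix Schr\"odinger Hamiltonians.

\medskip
\noindent{\it Keywords:} Dirac equation; intertwining technique; Darboux
transformation; polynomial supersymmetry; reducibility
\end{abstract}

\section{Introduction}

Darboux transformations are a standard tool for constructing quantum systems
with prescribed spectra. Most applications require a chain of them, and the
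final potential may be regular although the intermediate ones are not. For the
Schr\"odinger equation this cannot always be avoided. The removal of two
adjacent excited levels \cite{Krein,Adler} and the use of complex conjugate
factorization energies \cite{ACDI} both give second order intertwiners that
admit no real regular intermediate potential (see \cite{CP} for a recent
discussion). One is thus led to ask what the elementary regular transformations
are, and when a given transformation can be split into simpler ones.

The closest results known to us concern the scalar Schr\"odinger equation.
Andrianov and Sokolov \cite{AS,Sok2} proved that a real intertwiner is a product
of regular operators of orders one and two. They assume that the potential obeys
certain conditions of WKB type at infinity and that the real factorization
energies lie below the continuous spectrum. For matrix Hamiltonians, not
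necessarily Hermitian, Sokolov \cite{Sok13,Sok18} showed that irreducible
intertwiners of every order exist. His reducibility criterion asks for the
existence of a nodeless partial Wronskian, and in \cite{Sok13} he lists the
Hermitian case and the classification of irreducible operators as open problems.

For the two-component Dirac equation the intertwining technique was developed
systematically by Nieto, Pecheritsin and Samsonov \cite{NPS}. They showed that a
chain of $n$ first order transformations factorizes a polynomial of degree $2n$
in the Hamiltonian, and expressed the result of the chain by determinants of
Crum type. They left open the question of when a chain produces regular
potentials. Confluent chains were later studied in \cite{CJ}, and $4\times4$
Hamiltonians in \cite{CJZ}, where the difficulty of keeping the new potential
both Hermitian and regular is emphasized. There are also algebraic
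decompositions of rational dressing matrices with an indefinite reality
condition \cite{Goertsches}, but these do not by themselves exclude poles in $x$.

In this paper we prove the converse of the chain construction of \cite{NPS},
with control of regularity and for any number of components. The central
statement (Theorem~\ref{thdiv}) is that a factorization of the polynomial
$L^\dagger L=p(h)q(h)$ lifts to a regular factorization of $L$ exactly when $p$
is nonnegative on the initial spectrum and $q$ is nonnegative on the final one.
As a consequence (Theorem~\ref{thchain}), polynomial supersymmetry of the Dirac
equation on the line has no irreducible transformations of order higher than
one. The factorization energies may be complex, multiple, or embedded in the
continuous spectrum.

Section~2 introduces the class of transformation operators. In Section~3 we find
all polynomials of a Dirac Hamiltonian that can be factorized. There we use the
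classical theory of disconjugate equations \cite{Coppel,Reid}, to which we add
the fact that the principal solutions form a space invariant under the
Hamiltonian. Section~4 contains the one Hilbert space estimate that we need, and
the main theorems are proved in Section~5. Section~6 carries them over to the
matrix Schr\"odinger equation. Examples, two of which show that the hypotheses
cannot be dropped, are given in Section~7.

\section{Transformation operators of arbitrary order}

By a {\it Dirac Hamiltonian} we mean an operator
\begin{equation}\label{h}
h=\gamma\partial+V(x),\qquad \gamma^\dagger=-\gamma,\quad \gamma^2=-I,\quad
V^\dagger=V,\qquad x\in{\mathbb R},
\end{equation}
acting on spinors with $N$ complex components. Here $\partial=d/dx$, the matrix
$\gamma$ is constant, and $\dagger$ denotes the Hermitian conjugate of a matrix
or the formal adjoint of an operator. Unless stated otherwise, spinors and
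coefficients are infinitely differentiable on the whole line, and kernels are
taken in the space of all such spinors. We write $\D$ for the spinors with
compact support, and $\langle f,g\rangle=\int f^\dagger g\,dx$.

An operator is {\it monic} if its leading coefficient is $I$. A monic operator
can be cancelled from either side of an identity. If its order is $n$, its
kernel has dimension $nN$, and by division with remainder it is a right factor
of every operator that annihilates this kernel.

We call a monic operator $L$ of order $n\ge1$ a {\it regular transformation from
$h$ to the Dirac Hamiltonian $\wt h=\gamma\partial+\wt V$, with polynomial
$\Pi$}, if
\begin{equation}\label{def}
Lh=\wt hL,\qquad L^\dagger L=\Pi(h).
\end{equation}
The polynomial is then real and monic of degree $2n$. Cancelling $L$ in
$LL^\dagger L=\Pi(\wt h)L$, and comparing the coefficients of $\partial^n$ in
the intertwining relation, we get
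\begin{equation}\label{LL}
LL^\dagger=\Pi(\wt h),\qquad \wt V=V+[B,\gamma],
\end{equation}
where $B$ is the coefficient of $\partial^{n-1}$ in $L$. The space $\ker L$ is
invariant under $h$. For $n=1$ a basis of it forms an everywhere invertible
matrix $\U$, and
\begin{equation}\label{first}
L=\partial-\U'\,\U^{-1},\qquad h\,\U=\U\Lambda,\qquad \Pi(\Lambda)=0,
\end{equation}
with a constant matrix $\Lambda$. This is the Darboux transformation of
\cite{NPS}, except that $\Lambda$ may now have complex eigenvalues or Jordan
blocks.

The next two propositions show that our definition loses nothing in the setting
of \cite{NPS}. There $N=2$, $\gamma=i\sigma_2$, and the potentials are
{\it canonical}, that is, real and anticommuting with $\gamma$. The first
proposition is the Dirac counterpart of Theorem~1 of \cite{AS}.

\begin{proposition}\label{prop1}
Let $h$ and $\wt h$ be two-component Hamiltonians with canonical potentials, and
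let $M\ne0$ be any real differential operator with $Mh=\wt hM$. Then $M=CL$,
where $C=aI+b\gamma$ is a constant invertible matrix and $L$ is either the
identity or a real regular transformation from $h$ to the canonical Hamiltonian
$C^{-1}\wt hC$.
\end{proposition}

\begin{pf}
Write $M=C\partial^n+B\partial^{n-1}+\cdots$. The two highest coefficients of
the intertwining relation give $C\gamma=\gamma C$ and
$\gamma C'=CV-\wt VC+[B,\gamma]$. In the last equation the left side commutes
with $\gamma$ and the right side anticommutes with it, so $C'=0$. Thus
$C=aI+b\gamma\neq0$ is a constant multiple of a rotation, and $L=C^{-1}M$ is a
monic intertwiner.

Now let $G\ne0$ be a real operator of order $m$ with $G=G^\dagger$ and $Gh=hG$.
By what was just shown, its leading coefficient is a constant $aI+b\gamma$.
Symmetry gives $(-1)^m(aI-b\gamma)=aI+b\gamma$, so this coefficient equals
$c\gamma^m$ with $c$ real. The operator $G-ch^m$ has the same properties and
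lower order, or is zero. By induction $G$ is a polynomial in $h$. This applies
to $G=L^\dagger L$.
\end{pf}

Next consider an $h$-invariant space $Y$ of spinors, of dimension $nN$. Let $W$
be the determinant formed by a basis of $Y$ and its derivatives up to order
$n-1$; for a chain this is the Crum determinant of \cite{NPS}. On the set where
$W\ne0$ there is a unique monic operator $L$ of order $n$ annihilating $Y$.
Since $Lh$ also annihilates $Y$, we have $Lh=(\gamma\partial+\wt V)L$ on this set.

\begin{proposition}\label{prop2}
If $W\not\equiv0$ and $\wt V$ extends continuously to the whole line, then $W$
has no zeros, so that $L$ has smooth coefficients on $\mathbb R$.
\end{proposition}

\begin{pf}
Otherwise there is a bounded open interval on which $W\ne0$ and at one end of
which $W$ vanishes. On this interval write $L=\sum_{j=0}^nC_j(x)h^j$. Let
$\Psi_E$ be a fundamental matrix of $h\psi=E\psi$. Then
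$L\Psi_E=(\sum_jE^jC_j)\Psi_E$ solves a linear first order system with bounded
coefficients, so it is bounded. Taking $n+1$ values of $E$ we see that all $C_j$
are bounded, and hence so is $B$. This contradicts Liouville's formula
$W'=-({\rm tr}\,B)W$.
\end{pf}

We shall use one result on self-adjointness. By Chernoff's theorem
\cite{Chernoff}, all powers of a symmetric first order system on $\mathbb R$
with smooth coefficients and bounded leading coefficient are essentially
self-adjoint on $\D$. Thus the closure of (\ref{h}), denoted again by $h$, is
self-adjoint, and $\D$ is a core for each $h^j$. For a real polynomial $p$ it
follows that
\begin{equation}\label{pos}
\langle f,p(h)f\rangle\ge0\ \ \mbox{for all }f\in\D
\quad\Longleftrightarrow\quad p\ge0\ \mbox{ on }\spec h .
\end{equation}
In particular, the polynomial of a regular transformation is nonnegative on both
$\spec h$ and $\spec\wt h$.

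\section{Factorization of a polynomial of the Hamiltonian}

In this Section $p$ is a real monic polynomial of degree $2k>0$, and
\[
A=p(h)=(-1)^k\partial^{2k}+\cdots,\qquad X=\ker A,\qquad \dim X=2kN .
\]

\subsection{The Lagrange form}

Since $A$ is formally symmetric, it can be written as
$A=\sum_{i,j=0}^k(-\partial)^ia_{ij}\partial^j$ with $a_{ij}^\dagger=a_{ji}$ and
$a_{kk}=I$. (Remove the highest derivative one order at a time, then average the
result with its adjoint.) Put
\[
a(f,g)=\sum_{i,j=0}^kf^{(i)\dagger}a_{ij}g^{(j)},\qquad
P_if=\sum_{l=i+1}^k\sum_{j=0}^k(-\partial)^{l-i-1}\bigl(a_{lj}f^{(j)}\bigr).
\]
Let $Jf$ be the column with blocks $f,f',\ldots,f^{(k-1)}$, and $Pf$ the column
with blocks $P_0f,\ldots,P_{k-1}f$. We have
$P_if=(-1)^{k-i-1}f^{(2k-i-1)}+{}$lower derivatives. Hence, for each $x$, the
pair $(Jf(x),Pf(x))$ is a system of coordinates on $X$. Differentiation gives
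\begin{equation}\label{lagr}
[(Jf)^\dagger Pg]'=a(f,g)-f^\dagger Ag .
\end{equation}
Consequently the expression
\begin{equation}\label{omega}
\omega(f,g)=(Jf)^\dagger Pg-(Pf)^\dagger Jg
\end{equation}
has derivative $(Af)^\dagger g-f^\dagger Ag$. On $X$ it does not depend on $x$
and is a nondegenerate skew-Hermitian form. The symbol $\perp$ refers in this
Section and in Section~5 to this form.

We call a smooth spinor $u$ a {\it truncation} of $g$ if $u=0$ near $-\infty$
and $u=g$ near $+\infty$. If $f,g\in X$, then $Au\in\D$, and integrating the
derivative of $\omega(f,u)$ gives
\begin{equation}\label{trunc}
\omega(f,g)=-\langle f,Au\rangle .
\end{equation}

A subspace $Y\subset X$ is {\it Lagrangian} if $Y=Y^\perp$, which means that
$\dim Y=kN$ and $\omega$ vanishes on $Y$. It is {\it nodeless} if $Jf(x)\ne0$
for all $x$ and all nonzero $f\in Y$. On a nodeless Lagrangian subspace we have
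$Pf=K(x)Jf$ with a smooth Hermitian matrix $K$, and the subspace is the kernel
of a unique monic operator $L_Y$ of order $k$. The first assertion of the next
lemma is the matrix form of a theorem of Rellich and Heinz (see \cite{Zettl}).

\begin{lemma}\label{lm1}
If $Y$ is Lagrangian and nodeless, then $A=L_Y^\dagger L_Y$. If moreover
$hY\subset Y$, then $L_Y$ is a regular transformation with polynomial $p$ from
$h$ to a Dirac Hamiltonian $h_*$.
\end{lemma}

\begin{pf}
Consider the Hermitian expression $a(f,g)-[(Jf)^\dagger KJg]'$. By (\ref{lagr})
it vanishes for $g\in Y$, and hence also for $f\in Y$. To evaluate it at a point
$x$ we may therefore subtract elements of $Y$ from $f$ and $g$ so that
$Jf(x)=Jg(x)=0$. This does not change $L_Yf$ and $L_Yg$, and the expression
becomes $f^{(k)\dagger}g^{(k)}=(L_Yf)^\dagger L_Yg$. Integration with
$f,g\in\D$ gives $A=L_Y^\dagger L_Y$.

If $Y$ is invariant, then $L_Yh$ annihilates $Y$, so $L_Yh=h_*L_Y$ with
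$h_*=\gamma\partial+V_*$ and $V_*$ smooth. Finally,
$L_Y^\dagger h_*L_Y=Ah=hA=L_Y^\dagger h_*^\dagger L_Y$, whence $h_*=h_*^\dagger$.
\end{pf}

\subsection{Invariance of the principal solutions}

In Lemmas \ref{lm2}--\ref{lm4} we assume that $p\ge0$ on $\spec h$. By
(\ref{pos}) and mollification, $\int a(u,u)\,dx\ge0$ for every piecewise smooth
$u$ with compact support and continuous $Ju$.

Suppose that $Ju$ is continuous, that $u=0$ for $x<x_1$, and that $u$ coincides
with some element of $X$ on each of the intervals cut out by points
$x_1<\dots<x_r$. Then (\ref{lagr}) gives, for $c>x_r$,
\begin{equation}\label{jump}
\int_{-\infty}^c a(u,u)\,dx-Ju(c)^\dagger Pu(c)
=\sum_{j=1}^rJu(x_j)^\dagger\,[Pu(x_j-0)-Pu(x_j+0)] .
\end{equation}
For $b\in\mathbb R$ let $Y_b=\{f\in X: Jf(b)=0\}$; this subspace is Lagrangian.
The following lemma is the classical construction of principal solutions
\cite{Coppel,Reid}. We include its proof because formula (\ref{Kdot}) is needed
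afterwards.

\begin{lemma}\label{lm2}
As $b\to\pm\infty$, the spaces $Y_b$ converge to nodeless Lagrangian subspaces
$Y_\pm$. Their matrices satisfy $K_+(x)\le K_-(x)$ for all $x$.
\end{lemma}

\begin{pf}
Fix $x$ and let $b\ne x$. If $f\in Y_x\cap Y_b$, let $u=f$ between $x$ and $b$
and $u=0$ elsewhere. By (\ref{jump}), $\int a(u,u)=0$. The Cauchy--Schwarz
inequality then gives $\int a(g,u)=0$ for all $g\in\D$. For $g$ supported near
$x$ this integral is $\pm Jg(x)^\dagger Pf(x)$, so $Pf(x)=0$ and $f=0$.

Hence there is a unique $N\times kN$ matrix $F_b$ with columns in $Y_b$ and
$JF_b(x)=I$. It depends smoothly on $b\neq x$, and $K_b:=PF_b(x)$ is Hermitian.
For $a<x<b$, apply (\ref{jump}) to the function equal to $F_a\xi$ on $[a,x]$, to
$F_b\xi$ on $[x,b]$ and to zero elsewhere. This gives
$\xi^\dagger(K_a-K_b)\xi\ge0$.

Put $R_b=F_b^{(k)}(b)$, which is also the last block of $PF_b(b)$. The columns
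of $\dot F_b=\partial F_b/\partial b$ belong to $X$, and we evaluate
$\omega(F_b,\dot F_b)$ at two points. At $x$ we have $J\dot F_b=0$ and
$P\dot F_b=dK_b/db$. Differentiating the identity $JF_b(b)=0$ with respect to
$b$, we find that $J\dot F_b(b)$ has the blocks $0,\ldots,0,-R_b$. Therefore
\begin{equation}\label{Kdot}
\frac{dK_b}{db}=\omega(F_b,\dot F_b)=R_b^\dagger R_b\ge0 .
\end{equation}
Thus $K_b$ increases to a finite limit $K_+(x)$ as $b\to+\infty$, and $K_a$
decreases to a limit $K_-(x)\ge K_+(x)$ as $a\to-\infty$. So $Y_b$ converges to
the subspace $\{f\in X:Pf(x)=K_\pm(x)Jf(x)\}$. The limit does not depend on $x$,
and since $x$ is arbitrary it is nodeless.
\end{pf}

The spaces $Y_b$ need not be invariant under $h$. Their limits always are, and
this is where the infinite length of the line is used.

\begin{lemma}\label{lm3}
$hY_+\subset Y_+$ and $hY_-\subset Y_-$.
\end{lemma}

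\begin{pf}
We keep the notation of the preceding proof. The columns of $hF_b$ belong to
$X$. Since $F_b$ vanishes to order $k$ at $b$, the blocks of $J(hF_b)(b)$ are
$0,\ldots,0,\gamma R_b$. Evaluating (\ref{omega}) at $b$ we obtain
\begin{equation}\label{defect}
\omega(F_b,hF_b)=-R_b^\dagger\gamma R_b .
\end{equation}
By (\ref{Kdot}) and the convergence of $K_b$, the integral
$\int_{x+1}^\infty{\rm tr}(R_b^\dagger R_b)\,db$ is finite. Hence $R_b\to0$
along some sequence $b\to+\infty$. The columns of $F_b$ converge in the
finite-dimensional space $X$ to a basis $F_+$ of $Y_+$, so (\ref{defect}) gives
$\omega(F_+,hF_+)=0$. This means that $hY_+\subset Y_+^\perp=Y_+$. The proof for
$Y_-$ is the same.
\end{pf}

\subsection{A criterion of regularity}

Define the following subset of $X$:
\begin{equation}\label{cone}
\C=\{f_++f_-:\ f_+\in Y_+,\ f_-\in Y_-,\ \omega(f_+,f_-)\ge0\}.
\end{equation}
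With $D(x)=K_-(x)-K_+(x)\ge0$, we have at every point
\begin{equation}\label{D}
\omega(f_+,f_-)=(Jf_+)^\dagger D\,Jf_- .
\end{equation}

\begin{lemma}\label{lm4}
{\rm(a)} If $f\in\C$ and $Jf(x)=0$ for some $x$, then $f=0$.

{\rm(b)} If $z\in X$ and $\langle u,Au\rangle\ge0$ for every truncation $u$ of
$z$, then $z\in\C$.
\end{lemma}

\begin{pf}
(a) Put $\xi=Jf_-(x)=-Jf_+(x)$. By (\ref{D}), $-\xi^\dagger D(x)\xi\ge0$, so
$D(x)\xi=0$. But $Pf(x)=D(x)\xi$, and therefore $f=0$.

(b) All matrices $K$ and $D$ below are taken at $x=0$. Let $a<0<b$,
$\xi\in{\mathbb C}^{kN}$ and $\zeta=Jz(0)$. Choose $f_a\in Y_a$ with
$Jf_a(0)=\xi$, and $f_b\in Y_b$ with $Jf_b(0)=\zeta-\xi$. Define
\[
u=0\ \ (x<a),\qquad u=f_a\ \ (a\le x\le0),\qquad
u=z-f_b\ \ (0\le x\le b),\qquad u=z\ \ (x>b).
\]
Then $Ju$ is continuous. For a smooth truncation of $z$ and large $c$, the left
side of (\ref{jump}) equals $\langle u,Au\rangle$ and is nonnegative. Our $u$
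differs from a smooth truncation by a compactly supported function of the
Sobolev class $H^k$, so by mollification the left side is nonnegative for it too.

Put $\eta_b=Pz(0)-K_b\zeta$. On the right side of (\ref{jump}) the point $a$
contributes zero, the point $0$ contributes
$\xi^\dagger(K_a-K_b)\xi-\xi^\dagger\eta_b$, and the point $b$ contributes
\[
-Jz(b)^\dagger Pf_b(b)=-\omega(z,f_b)=\eta_b^\dagger(\zeta-\xi).
\]
In the last equality $\omega$ was evaluated at $0$. Letting $a\to-\infty$ and
$b\to+\infty$, and writing $\eta=Pz(0)-K_+\zeta$, we get
\begin{equation}\label{quad}
\xi^\dagger D\xi-\xi^\dagger\eta-\eta^\dagger\xi+\eta^\dagger\zeta\ge0
\qquad\mbox{for all }\xi .
\end{equation}
This forces $\eta$ to be orthogonal to $\ker D$, so $\eta=D\xi_0$ for some
$\xi_0$. Take $z_\pm\in Y_\pm$ with $Jz_-(0)=\xi_0$ and $Jz_+(0)=\zeta-\xi_0$.
At $0$ the sum $z_++z_-$ has the coordinates $\zeta$ and
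$K_+\zeta+D\xi_0=Pz(0)$, so it equals $z$. Finally, (\ref{quad}) with
$\xi=\xi_0$ reads $\xi_0^\dagger D(\zeta-\xi_0)\ge0$, which by (\ref{D}) means
$\omega(z_+,z_-)\ge0$.
\end{pf}

We can now reverse the factorization theorem of \cite{NPS}.

\begin{theorem}\label{thexist}
A regular transformation of $h$ with polynomial $p$ exists if and only if
$p\ge0$ on $\spec h$. In that case the kernels of such transformations are
exactly the $h$-invariant Lagrangian subspaces contained in $\C$.
\end{theorem}

\begin{pf}
Necessity follows from (\ref{pos}). If $p\ge0$ on $\spec h$, then by Lemmas
\ref{lm4}(a) and \ref{lm1} every invariant Lagrangian subspace contained in $\C$
defines a regular transformation, and by Lemma~\ref{lm3} the space $Y_+$ is one
of them. Conversely, let $L$ be a regular transformation with polynomial $p$.
Its kernel is an invariant subspace of $X$ of dimension $kN$. If $f,g\in\ker L$
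and $u$ is a truncation of $g$, then $Lu\in\D$. Hence
$\omega(f,g)=-\langle Lf,Lu\rangle=0$ and $\langle u,Au\rangle=\|Lu\|^2\ge0$. So
$\ker L$ is Lagrangian, and it lies in $\C$ by Lemma~\ref{lm4}(b).
\end{pf}

\section{Transformation operators in a Hilbert space}

The spectrum of the final Hamiltonian enters through the following inequality.
Its proof uses the polar decomposition of $L$, which for first order operators
appears in Section~5 of \cite{NPS}.

\begin{lemma}\label{lm5}
Let $L$ be a regular transformation from $h$ to $\wt h$ with polynomial
$\Pi=pq$, where $p$ and $q$ are real polynomials, $p\ge0$ on $\spec h$ and
$q\ge0$ on $\spec\wt h$. Then
\begin{equation}\label{ineq}
\langle f,p(h)f\rangle+2\,{\rm Re}\,\langle v,Lf\rangle
+\langle v,q(\wt h)v\rangle\ge0,\qquad f,v\in\D .
\end{equation}
\end{lemma}

\begin{pf}
Let $n$ be the order of $L$. The self-adjoint operator $S=\Pi(h)^{1/2}$ has the
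same domain as $h^n$, and $\|Lf\|=\|Sf\|$ for $f\in\D$. Let $E$ be non-real.
Since $\D$ is a core for $h^{n+1}$, the subspace $(h-E)\D$ of $\D$ is a core for
$h^n$. Hence $S(h-E)\D$ and $S\D$ are dense in the orthogonal complement of the
null space of $S$. Define a partial isometry $T$ by $TSf=Lf$ for $f\in\D$, and
by $T=0$ on the null space of $S$.

The operators $(\wt h-E)^{-1}T$ and $T(h-E)^{-1}$ both send $S(h-E)f$ to $Lf$,
and both vanish on the null space of $S$. They are therefore equal, and $T$
intertwines the spectral projections of $h$ and $\wt h$. Since $\Pi=|p|\,|q|$ on
$\spec h$, we obtain
\[
Lf=T\,|q|^{1/2}(h)\,|p|^{1/2}(h)f=|q|^{1/2}(\wt h)\,T\,|p|^{1/2}(h)f .
\]
Thus $|\langle v,Lf\rangle|^2\le\langle v,|q|(\wt h)v\rangle\,
\langle f,|p|(h)f\rangle$. By hypothesis $|p|(h)=p(h)$ and
$|q|(\wt h)=q(\wt h)$, and (\ref{ineq}) follows.
\end{pf}

\section{Chains of Darboux transformations}

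\subsection{Splitting into two transformations}

We come to the main result of the paper.

\begin{theorem}\label{thdiv}
Let $L$ be a regular transformation from $h$ to $\wt h$ with polynomial $pq$,
where $p$ and $q$ are real monic polynomials of positive even degrees. The
following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $L=L_qL_p$, where $L_p$ is a regular transformation with
polynomial $p$ from $h$ to some Dirac Hamiltonian $h_*$, and $L_q$ is a regular
transformation with polynomial $q$ from $h_*$ to $\wt h$.
\item[\rm(ii)] $p\ge0$ on $\spec h$ and $q\ge0$ on $\spec\wt h$.
\end{itemize}
When they hold, one such factorization is given by
\begin{equation}\label{Y}
\ker L_p=q(h)\ker L+(Y_+\cap\ker L),
\end{equation}
where $Y_+$ is the space of Lemma~\ref{lm2} for $A=p(h)$. If $p$ and $q$ are
coprime, it is the only one, and $\ker L_p=q(h)\ker L$.
\end{theorem}

\begin{pf}
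If (i) holds, then $p(h)=L_p^\dagger L_p$ and $q(\wt h)=L_qL_q^\dagger$, and
(ii) follows from (\ref{pos}).

Assume (ii). We use the notation of Section~3 with $A=p(h)$, and put
$Z=q(h)\ker L$. Since $\ker L$ is invariant and $Aq(h)=L^\dagger L$, the space
$Z$ is an invariant subspace of $X\cap\ker L$. Take $\psi\in\ker L$ and a
truncation $\phi$ of $\psi$, and set
\[
z=q(h)\psi,\qquad w=q(h)\phi,\qquad v=L\phi .
\]
Then $w$ is a truncation of $z$, the spinor $v$ belongs to $\D$, and
\begin{equation}\label{wv}
Aw=L^\dagger v,\qquad Lw=q(\wt h)v .
\end{equation}
Every $v\in\D$ arises in this way, as one sees by solving $L\phi=v$ with
$\phi=0$ near $-\infty$.

{\it Step 1: $Z^\perp=X\cap\ker L$.} For $f\in X$, equations (\ref{trunc}) and
(\ref{wv}) give $\omega(f,z)=-\langle Lf,v\rangle$. As $\psi$ and $\phi$ vary,
$z$ runs through $Z$ and $v$ runs through $\D$. This proves the claim. In
particular $Z\subset Z^\perp$.

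{\it Step 2: $Z\subset\C$.} Any truncation of $z$ has the form $u=w+f$ with
$f\in\D$. Integrating by parts and using (\ref{wv}), we find
\[
\langle u,Au\rangle=\langle f,p(h)f\rangle+2\,{\rm Re}\,\langle v,Lf\rangle
+\langle v,q(\wt h)v\rangle .
\]
This is nonnegative by Lemma~\ref{lm5}, so $z\in\C$ by Lemma~\ref{lm4}(b).

{\it Step 3: construction of $L_p$.} Let $Y=Z+(Y_+\cap Z^\perp)$. By Step~1
this is the right side of (\ref{Y}), and $Y\subset\ker L$. By Lemma~\ref{lm3}
it is invariant under $h$. It is Lagrangian, because $Z\subset Z^\perp$ implies
\[
Y^\perp=Z^\perp\cap(Y_++Z)=(Z^\perp\cap Y_+)+Z=Y .
\]
Let $z\in Z$ and $y\in Y_+\cap Z^\perp$. By Step~2, $z=z_++z_-$ with
$z_\pm\in Y_\pm$ and $\omega(z_+,z_-)\ge0$. Moreover
$\omega(y,z_-)=\omega(y,z)-\omega(y,z_+)=0$. Hence $z+y=(z_++y)+z_-$ belongs to
$\C$. Thus $Y\subset\C$, and $Y$ is nodeless by Lemma~\ref{lm4}(a). By
Lemma~\ref{lm1}, $L_p=L_Y$ is a regular transformation with polynomial $p$ from
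$h$ to a Dirac Hamiltonian $h_*$.

{\it Step 4: the quotient.} Since $\ker L_p\subset\ker L$, we have $L=L_qL_p$
with a monic operator $L_q$ that has smooth coefficients. Cancelling $L_p$ and
$L_p^\dagger$ in the identities
\[
L_qh_*L_p=Lh=\wt hL_qL_p,\qquad
L_p^\dagger L_q^\dagger L_qL_p=p(h)q(h)=L_p^\dagger q(h_*)L_p ,
\]
we obtain $L_qh_*=\wt hL_q$ and $L_q^\dagger L_q=q(h_*)$. This proves (i).

Finally, let $p$ and $q$ be coprime. Then $q(h)$ is invertible on the invariant
space $X\cap\ker L$, so $Z^\perp=q(h)Z^\perp\subset Z$. Hence $Z^\perp=Z=Y$. In
any factorization (i) the kernel of $L_p$ has dimension $kN$ and lies in
$X\cap\ker L=Y$, so it equals $Y$.
\end{pf}

\subsection{Complete reducibility}

Let $\Pi$ be a real monic polynomial of degree $2n$. List its real roots, with
multiplicity, as $\lambda_1\le\lambda_2\le\dots\le\lambda_{2r}$. We call
{\it standard factors} of $\Pi$ the $r$ polynomials
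$(E-\lambda_{2j-1})(E-\lambda_{2j})$ together with the $n-r$ polynomials
$(E-\mu)(E-\bar\mu)$ formed from its non-real roots.

\begin{theorem}\label{thchain}
Let $L$ be a regular transformation of order $n$ from $h$ to $\wt h$, and let
$\pi_1,\ldots,\pi_n$ be the standard factors of its polynomial, taken in any
order. Then there are Dirac Hamiltonians $h_0=h,h_1,\ldots,h_n=\wt h$ and first
order operators $L_j$ of the form {\rm(\ref{first})}, all smooth on the whole
line, such that
\begin{equation}\label{chain}
L=L_n\cdots L_1,\qquad L_jh_{j-1}=h_jL_j,\qquad L_j^\dagger L_j=\pi_j(h_{j-1}).
\end{equation}
If $h$ and $L$ are real, or periodic with a common period, then all $h_j$ and
$L_j$ can be chosen with the same property.
\end{theorem}

\begin{pf}
Suppose that a standard factor is negative at a real point $E$. Then $E$ lies in
one of the intervals $(\lambda_{2j-1},\lambda_{2j})$, where all the other
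standard factors are positive, so $\Pi(E)<0$. But $\Pi\ge0$ on $\spec h$ and on
$\spec\wt h$. Hence every $\pi_j$ is nonnegative on both spectra. For $n>1$ we
may therefore apply Theorem~\ref{thdiv} with $p=\pi_1$ and
$q=\pi_2\cdots\pi_n$. The standard factors of $q$ are $\pi_2,\ldots,\pi_n$, and
(\ref{chain}) follows by induction.

In the real case, complex conjugation preserves each $Y_b$. In the periodic
case, translation by a period shifts the index $b$ by that period. In both cases
$Y_+$, $\ker L$ and $q(h)\ker L$ are preserved, and so is the space (\ref{Y}). A
monic operator is determined by its kernel, so $L_p$, and with it $h_*$ and
$L_q$, is real or periodic respectively.
\end{pf}

For the equation studied in \cite{NPS} these theorems take the following form.

\begin{corollary}\label{cor}
Let $h$ be a two-component Hamiltonian with a canonical potential.

{\rm(a)} Every real differential operator of order $n\geq1$ that intertwines $h$
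with a canonical Hamiltonian is, up to a constant factor $aI+b\gamma$, a product
of $n$ real first order Darboux operators. These operators have no
singularities, and all the intermediate potentials are smooth and canonical.

{\rm(b)} Let $u_1,\ldots,u_{2n}$ be real solutions of $hu_i=\lambda_iu_i$ with
$\lambda_1<\dots<\lambda_{2n}$. Suppose that their Crum determinant is not
identically zero and that the resulting Hamiltonian $\wt h$ has a continuous
potential. Let $\mathcal I$ be a nonempty proper subset of indices with an even
number of elements. The Crum determinant of the spinors $u_i$, $i\in\mathcal I$,
has no zeros if and only if
\[
\prod_{i\in\mathcal I}(E-\lambda_i)\ge0\ \mbox{ on }\spec h,\qquad
\prod_{i\notin\mathcal I}(E-\lambda_i)\ge0\ \mbox{ on }\spec\wt h .
\]
In particular, the chain built on the pairs $(u_1,u_2),(u_3,u_4),\ldots$, taken
in any order, is regular at every step.
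\end{corollary}

\begin{pf}
By (\ref{LL}), a real monic intertwiner sends a canonical potential to a
canonical one. So (a) follows from Proposition~\ref{prop1} and
Theorem~\ref{thchain}.

For (b), Propositions \ref{prop2} and \ref{prop1} show that the $u_i$ span the
kernel of a regular transformation $L$. Its polynomial vanishes at each
$\lambda_i$, so it equals $pq$, where $p$ and $q$ are the two displayed
products. If the two conditions hold, Theorem~\ref{thdiv} shows that
$q(h)\ker L$, which is the span of the $u_i$ with $i\in\mathcal I$, is nodeless.
Conversely, if the determinant of these spinors has no zeros, they span the
kernel of a regular transformation with polynomial $p$. Step~4 above then gives
statement (i) of Theorem~\ref{thdiv}, and hence the two conditions. The last
assertion holds because products of standard factors are nonnegative on both
spectra.
\end{pf}

\section{Interrelation with the Schr\"odinger equation}

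Let $H=-\partial^2+U(x)$, where $U$ is a smooth Hermitian $N\times N$ matrix. We
assume that $H$ is {\it semibounded}: $\langle f,Hf\rangle\ge c\|f\|^2$ on $\D$
for some real $c$. A regular transformation from $H$ to another Hermitian
operator $\wt H=-\partial^2+\wt U$ is again a monic $L$ with $LH=\wt HL$ and
$L^\dagger L=\Pi(H)$. The degree of $\Pi$ now equals the order of $L$.

For a real monic $p$ of degree $k$, the operator $A=p(H)$ is symmetric with
leading term $(-1)^k\partial^{2k}$. Lemmas \ref{lm2} and \ref{lm4} use only this
fact and the nonnegativity of $A$ on $\D$. Lemma~\ref{lm1} also remains valid:
comparing the two highest coefficients in $L_YH=H_*L_Y$ shows that
$H_*=-\partial^2+U_*$. The remaining ingredients are obtained by passing to a
Dirac equation.

\begin{lemma}\label{lm6}
{\rm(a)} All powers of $H$ are essentially self-adjoint on $\D$.

{\rm(b)} If $p\ge0$ on $\spec H$, then the space $Y_+$ of $p(H)$ is invariant
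under $H$.

{\rm(c)} If $L$ is a regular transformation from $H$ to $\wt H$, then $\wt H$ is
semibounded.
\end{lemma}

\begin{pf}
Apply Lemmas \ref{lm2} and \ref{lm1} to $H-c$, with $Jf=f$ and $Pf=f'$. This
gives $H-c=Q^\dagger Q$ with $Q=\partial-K_+(x)$. The operator
\[
h=\begin{pmatrix}0&Q^\dagger\\ Q&0\end{pmatrix}
\]
is a Dirac Hamiltonian, and $h^2+c=H\oplus\widehat H$ with
$\widehat H=QQ^\dagger+c$. So (a) follows from Chernoff's theorem.

(b) The spectra of $H$ and $\widehat H$ coincide outside the point $c$
\cite{Deift}. If $c$ belonged to $\spec\widehat H$ but not to $\spec H$, it
would be an isolated eigenvalue. There would then be a nonzero square integrable
solution $v$ of $Q^\dagger v=0$. For $b>0$ let $f_b$ solve $Hf_b=cf_b$ with
$f_b(0)=v(0)$ and $f_b(b)=0$. We have $(v^\dagger f_b)'=v^\dagger Qf_b$ and
$(f_b^\dagger Qf_b)'=|Qf_b|^2$. Therefore
\[
|v(0)|^2=-\int_0^bv^\dagger Qf_b\,dx,\qquad
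\int_0^b|Qf_b|^2dx=v(0)^\dagger(K_+-K_b)v(0),
\]
with the matrices $K$ taken at $x=0$. The second expression tends to zero as
$b\to+\infty$. By the Cauchy--Schwarz inequality $v(0)=0$, so $v=0$, a
contradiction. Hence $\spec\widehat H\subset\spec H$, and the polynomial
$p(E^2+c)$ is nonnegative on $\spec h$.

For the operator $p(h^2+c)=p(H)\oplus p(\widehat H)$, each space $Y_b$ is the
direct sum of the corresponding spaces of the two blocks, and the same is then
true of $Y_+$. By Lemma~\ref{lm3} this sum is invariant under $h$, hence under
$H\oplus\widehat H$. This proves (b).

(c) Each $v\in\D$ equals $L\phi$, where $\phi$ is a truncation of an element of
$\ker L$. So $L\D$ has finite codimension in $\D$. The form
$t(v,w)=\langle v,(\wt H-c)w\rangle$ is nonnegative on $L\D$, because
$t(Lf,Lf)=\langle f,\Pi(H)(H-c)f\rangle$ and $\Pi(E)(E-c)\ge0$ on $\spec H$.
Thus the dimensions of its negative definite subspaces are bounded. Choose one
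of maximal dimension, with a basis $e_j$ such that $t(e_i,e_j)=-\delta_{ij}$.
The form is nonnegative on the $t$-orthogonal complement of this subspace.
Therefore
\[
t(v,v)\ge-\sum_j|t(e_j,v)|^2\ge-\|v\|^2\sum_j\|(\wt H-c)e_j\|^2 ,
\]
which proves (c).
\end{pf}

\begin{theorem}\label{thschr}
Let $L$ be a regular transformation from a semibounded matrix Hamiltonian $H$ to
$\wt H$, with polynomial $\Pi$.

{\rm(a)} Let $\Pi=pq$ with $p$ and $q$ real, monic and nonconstant. Then
$L=L_qL_p$, where $L_p$ and $L_q$ are regular transformations with polynomials
$p$ and $q$, if and only if $p\ge0$ on $\spec H$ and $q\ge0$ on $\spec\wt H$.

{\rm(b)} $L$ is a product of regular transformations of orders one and two, with
Hermitian semibounded intermediate Hamiltonians.
\end{theorem}

\begin{pf}
By Lemma~\ref{lm6}(a,c), $\D$ is a core for all powers of $H$ and of $\wt H$. So
(\ref{pos}) holds for both. Lemma~\ref{lm5} holds with the same proof, since a
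core for $H^n$ is also a core for $S=\Pi(H)^{1/2}$. Lemma~\ref{lm6}(b) replaces
Lemma~\ref{lm3}, and the proof of Theorem~\ref{thdiv} then gives (a).

For (b), form the standard factors of $\Pi$ as before. If the number of real
roots is odd, first set the smallest one apart as a linear factor. Each factor
is nonnegative wherever $\Pi\ge0$, so the induction of Theorem~\ref{thchain}
applies. The intermediate Hamiltonians are semibounded by Lemma~\ref{lm6}(c).
\end{pf}

Thus irreducible matrix intertwiners of high order, such as those of
\cite{Sok13}, cannot occur when the Hamiltonians are Hermitian and semibounded
and $L^\dagger L$ is a polynomial in $H$.

\section{Illustrative examples}

\begin{example}{\rm
Example~10 of \cite{NPS} starts from the free Hamiltonian, whose spectrum is
$|E|\ge m$. A second order transformation creates four levels $\pm\lambda$ and
$\pm\lambda_1$, where $0<\lambda_1<\lambda<m$, and these are also its four
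factorization energies. The two spinors used in the first step can be chosen in
six ways. In Corollary~\ref{cor}(b) the first condition always holds. The second
says that the two remaining energies are neighbours. So the intermediate
potential is regular for exactly three choices of the first pair:
\[
\{-\lambda,\lambda\},\qquad\{\lambda_1,\lambda\},\qquad\{-\lambda,-\lambda_1\}.
\]
The first is the one used in \cite{NPS}. No determinant has to be examined to
find the other two.
}\end{example}

The next example shows that the theorems fail on a finite interval, so they
cannot follow from algebra alone.

\begin{example}{\rm
Take $N=2$ and $h=i\sigma_2\partial$. The spaces
\[
M_1={\rm span}\{(\cosh x,0)^t,(0,\sinh x)^t\},\qquad
M_2={\rm span}\{(\sinh2x,0)^t,(0,\cosh2x)^t\}
\]
are invariant under $h$, with eigenvalues $\pm i$ and $\pm2i$ respectively. The
Crum determinant of $M_1+M_2$ is $\pm2\cosh^4x\,(2\sinh^2x-1)$. On the interval
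where $2\sinh^2x<1$ we therefore get a real nonsingular intertwiner of second
order. By the local argument of Proposition~\ref{prop1}, it factorizes
$(h^2+1)(h^2+4)$. The kernel of a real first order intertwining right factor
would be $M_1$ or $M_2$. The determinants of these spaces are $\cosh x\sinh x$
and $\sinh2x\cosh2x$, and both vanish at $x=0$.
}\end{example}

For two components the condition $L^\dagger L=\Pi(h)$ was automatic. For four
components it is not, and it cannot be omitted.

\begin{example}{\rm
Like the examples of \cite{Sok13}, this one relies on a Jordan block. Let
\[
\gamma=i\sigma_2\otimes I_2,\qquad
\nu=I_2\otimes\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
h=\gamma\partial,\qquad L=\partial^2+\nu .
\]
The operator $L$ is real and commutes with $h$. Suppose that
$L=(\partial-\Omega)(\partial+\Omega)$, where $\partial+\Omega$ intertwines $h$
with a Dirac Hamiltonian $\gamma\partial+V_*$. Write $\Omega=\alpha+\beta$,
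where $\alpha$ commutes and $\beta$ anticommutes with $\gamma$. The intertwining
relation gives $V_*=-2\gamma\beta$, so that $\beta$ is Hermitian, and
$\Omega'=2\beta\Omega$. Hence
$\nu=\Omega'-\Omega^2=(\beta-\alpha)(\beta+\alpha)$. Separating the parts that
commute and anticommute with $\gamma$, we get
\[
[\alpha,\beta]=0,\qquad \alpha^2=\beta^2-\nu,\qquad \alpha'=2\beta^2 .
\]
So $\beta$ commutes with $\nu$ and, being Hermitian, with $\nu^\dagger$. It
follows that $\beta=\beta_0\otimes I_2$ with $\beta_0$ anticommuting with
$\sigma_2$, and $\beta^2=s(x)I$ for a scalar function $s$. Differentiating
$\alpha^2=sI-\nu$ gives $4s\alpha=s'I$. At a point where $s\ne0$ the matrix
$\alpha$, and hence $\nu$, would be scalar. Thus $s\equiv0$ and
$\alpha^2=-\nu$. But on each two-dimensional eigenspace of $\gamma$ the matrix
$-\nu$ is nonzero and nilpotent, so it has no square root. Therefore no such
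factorization exists.
}\end{example}

\section{Conclusion and outlook}

For a Dirac equation on the line, the two spectra decide which factorizations of
the supersymmetry polynomial are realized by regular transformations. Every
regular transformation is a chain of regular first order steps, provided that
complex conjugate and coinciding factorization energies are allowed in a step.
In particular, for the real two-component equation nothing is gained by passing
through singular intermediate potentials.

The following questions are not settled here.
\begin{enumerate}
\item Which conditions replace those of Theorem~\ref{thdiv} for the radial
equation? The proof of Lemma~\ref{lm3} still applies to $Y_+$, but that of
Lemma~\ref{lm5} uses the whole line.
\item Which intertwiners are irreducible when $L^\dagger L$ is a symmetry
operator other than a polynomial in $h$, as in Example~3?
\item Does Theorem~\ref{thschr} hold for Hamiltonians that are not semibounded?
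\end{enumerate}

\end{document}
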